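# Reconstructing a relativistic worldline from atomic transition probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the excitation probability of a two-level atom crossing a cavity, as a function of the initial coherent state, determines the atom's entire worldline. This holds for every nonzero gap and coupling and with arbitrarily little field energy, although it can fail at leading order in perturbation theory. A proper acceleration with $q$ Hölder derivatives can be recovered from $N$ atoms with mean squared error of order $N^{-q/(q+3)}$. This rate is optimal. Given any nonzero readout error, it stays optimal when nonclassical light of bounded energy and adaptive single-atom measurements are allowed.

## I. Introduction

The internal state of an atom coupled to a quantum field depends on how the atom moves. This makes particle detectors and cavities candidates for relativistic accelerometers [1–3]. Ahmadzadegan, Mann and Martín-Martínez [4] considered an atom crossing a cavity prepared in a coherent state. They found numerically, at second order in the coupling, that its excitation probability responds to small harmonic perturbations of uniform acceleration, with dips in sensitivity at certain frequencies. They suggested that the form of the trajectory might be deduced from many atoms, and warned that statistical fluctuations could hide the signal.

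Later work has quantified the information about one or a few parameters, such as a uniform acceleration [5,6], a static force on a trapped atom [7], or the amplitude of a boundary modulation [8]. It has also shown that acceleration can extinguish stimulated transitions [9,10]. Whole trajectories have been reconstructed from time-resolved records of the *field*, in cavity QED [11,12] and in classical inverse source problems [13,14]. Quantum limits for estimating a function are known when the function is imprinted directly as a phase [15]. To our knowledge, it has not been shown that one bit per atom, read after the flight, suffices to recover an unknown worldline.

Here we establish this in the model of [4], allowing multimode coherent states, and we find the optimal scaling of the error with the number of atoms. We keep all cavity modes, vacuum fluctuations and orders in the coupling. The worldline need not be close to any reference motion.

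The main obstacle is that a light ray bouncing between the mirrors meets the atom many times, and at leading order these encounters can compensate one another exactly. Nonlinearity separates them, because two pulses that cross *at the atom* give a distinctive signal. Locating events by nonlinear wave interactions is an idea of Kurylev, Lassas and Uhlmann [16]. We also use the influence functional of the spin-boson model [17,18], and the strategy of deriving stability from injectivity of a map and of its linearization [19,20].

Section II introduces the model and its exact transition probability. Section III contains the results and their proofs, and Sec. IV concludes.

## II. The setting

### A. An atom crossing a cavity

We set $\hbar=c=1$ and choose units in which the cavity is $0\le x\le\pi$. With $u=t-x$ and $v=t+x$, the massless Dirichlet field is

$$
\hat\phi=\hat\Phi(v)-\hat\Phi(u),\qquad 
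\hat\Phi(s)=\sum_{n\ge1}\frac{i\hat a_ne^{-ins}+{\rm h.c.}}{\sqrt{4\pi n}} . \tag{1}
$$

The variable $s$ lives on the circle $\mathbb R/2\pi\mathbb Z$. A coherent state is specified by the real profile $F=\langle\hat\Phi\rangle$, defined up to a constant, and its energy is $\|F'\|^2$. Unmarked norms of functions are $L^2$ norms.

A worldline starts at $t=x=0$ and obeys

$$
\dot v=e^{\xi},\qquad \dot u=e^{-\xi},\qquad \dot\xi=a(\tau),
$$

where dots denote proper-time derivatives. We call it a *passage* $\gamma$ if it reaches $x=\pi$ at a finite proper time $T$, the acceleration $a$ is continuous on $[0,T]$, and $\xi>0$ on $(0,T)$. The atom may start from rest. For $0\le\tau\le T$ the Unruh–DeWitt Hamiltonian, in the interaction picture of the field, is

$$
\hat H(\tau)=\tfrac12\Omega\hat\sigma_z+\lambda\hat\sigma_x\hat\phi(\gamma(\tau)). \tag{2}
$$

Unless stated otherwise, $\Omega>0$ and $\lambda\neq0$. The atom enters in its ground state and leaves excited with probability $P_\gamma(F)$. We write $Z_\gamma=1-2P_\gamma$.

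The values $u(\tau)$ and $v(\tau)$ modulo $2\pi$ are the *labels* of the time $\tau$. They identify the two bouncing rays through the atom. Since $v-u=2x$, they coincide only at $\tau=0,T$, where we call them *end labels*. An interior time is determined by its ordered pair of labels.

For a function $f$ on $[0,T]$, define

$$
(v_*f)(s)=\sum_{v(\tau)\equiv s}\frac{f(\tau)}{\dot v(\tau)},\qquad J_\gamma f=v_*f-u_*f,
$$

with $u_*$ defined in the same way. The bilinear pairing on the circle then gives

$$
\langle J_\gamma f,F\rangle=\int_0^T f\,[F(v)-F(u)]\,d\tau . \tag{3}
$$

The map $J=J_\gamma$ is bounded on both $L^2$ and $L^\infty$. The field commutator along the worldline is $-i\Delta(\tau,\tau')$, where

$$
\Delta=\varsigma(v-v')+\varsigma(u-u')-\varsigma(v-u')-\varsigma(u-v'). \tag{4}
$$

In (4) primes mean evaluation at $\tau'$, and $\varsigma(s)=\sum_n\sin(ns)/(2\pi n)$ is a sawtooth bounded by $1/4$. Thus $|\Delta|\le1$.

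### B. The exact transition probability

We first keep finitely many modes and expand in the bounded operator $\Omega\hat\sigma_z/2$. This operator flips the eigenvalue $z=\pm1$ of $\hat\sigma_x$, with amplitude $i\Omega\,d\tau/2$. Along a path $z(\tau)$ the Magnus series terminates, and the field evolves by

$$
\exp\Big[\frac{i\lambda^2}{2}\iint_{\tau>\tau'}z(\tau)z(\tau')\Delta\Big]\;e^{-i\lambda\langle Jz,\hat\Phi\rangle}.
$$

The sum over paths converges in norm, uniformly in the mode cutoff. Each term and its adjoint converge strongly as the cutoff is removed, because $Jz\in L^2$ and the partial sums of $\varsigma$ converge boundedly. This defines the unitary evolution of (2) at any coupling.

For a pair of paths set $y=(z-z')/2$ and $\bar y=(z+z')/2$. Multiplying the Weyl operators and taking the coherent-state expectation gives the influence-functional formula [17,18]

$$
Z_\gamma(F)=\int \rho_{\gamma,F}\,d\mu,\qquad 
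\rho_{\gamma,F}=e^{i\Theta-\Gamma}\,e^{-2i\lambda\langle Jy,F\rangle}, \tag{5}
$$

$$
\Theta=2\lambda^2\!\!\iint_{0<\tau'<\tau<T}\!\! y(\tau)\bar y(\tau')\Delta,\qquad
\Gamma=\frac{\lambda^2}{2\pi}\sum_{n\ge1}\frac{|\langle Jy,e^{ins}\rangle|^2}{n}.
$$

The measure $\mu$ runs over pairs of paths with opposite final values. If they have $n$ and $n'$ flips, its density in the ordered flip times is $\frac12(i\Omega/2)^n(-i\Omega/2)^{n'}$. The total variation $|\mu|$ is finite, and so are all its moments in the number of flips. In particular, $Z_\gamma$ is an entire function of $F$.

Free evolution after the exit does not change $Z_\gamma$. We may therefore take the paths on any interval $[0,T_*]$ with $T_*\ge T$, and use the same $\mu$ for different worldlines.

Let $\nu_F$ be the image of $\rho_{\gamma,F}\,d\mu$ under $(z,z')\mapsto y|_{[0,T]}$. It does not depend on $T_*$, since the flips after $T$ sum to the free evolution. It is carried by step functions with values in $\{0,\pm1\}$ and $y(T)=\pm1$. These have jumps $\epsilon_l=\pm1$ at times $\tau_l$, and $\nu_F$ is absolutely continuous in those times.

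We will also need

$$
w_F(\tau)=\int y(\tau)\,\rho_{\gamma,F}\,d\mu .
$$

This function is Lipschitz on $[0,T_*]$, because paths with a flip in an interval of length $\delta$ have $|\mu|$-mass $O(\delta)$.

## III. Results

### A. An ambiguity at leading order

At order $\lambda^2$, the excitation probability in any field state is $\lambda^2\langle\hat A^\dagger\hat A\rangle$, with $\hat A=\langle Je^{i\Omega\tau},\hat\Phi\rangle$. It depends on the motion only through $Je^{i\Omega\tau}$, whose Fourier coefficients encode the integrals $I_{\pm,n}$ of [4].

**Proposition 1.** *Let $\Omega=20m$, with $m$ a sufficiently large integer. There are two distinct smooth passages with the same order-$\lambda^2$ excitation probability in every field state.*

*Proof.* Start from the line $u=4\tau/5$, $v=5\tau/4$, which exits at $T=40\pi/9$. Deform it slightly and smoothly inside $0<\tau<\pi/4$. The detour shortens the proper time by a positive amount that tends continuously to zero with the deformation. For large $m$ we can make this amount $2\pi/\Omega$, so that $e^{i\Omega\tau}$ is unchanged on the rest of the line.

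Translate the detour along the line by $0$, $8\pi/5$, $5\pi/2$ and $8\pi/5+5\pi/2$. The four copies are disjoint and lie inside the cavity. They start with the same phase $e^{i\Omega\tau}$. Their labels $(u,v)$ are shifted by

$$
(0,0),\quad(u_0,0),\quad(0,v_0),\quad(u_0,v_0),
$$

where $u_0=32\pi/25$ and $v_0=25\pi/8$. Let one passage take the first and fourth detours, and the other take the second and third. They have the same $u_*e^{i\Omega\tau}$ and the same $v_*e^{i\Omega\tau}$. ∎

These two passages also have the same $J1$. By (5), a gapless atom cannot distinguish them at any order, so the condition $\Omega\ne0$ below is necessary.

### B. Determination of the worldline

**Theorem 1.** *Let $E>0$. If two passages give the same excitation probability for every coherent state of energy at most $E$, then they coincide. This remains true if the two atoms have different nonzero gaps and couplings.*

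We first show that varying $F$ separates the paths in (5).

**Lemma 1.**

*(i) If $f$ is continuous on $[0,T]$ and $\int\sum_l f(\tau_l)\,d\nu_F=0$ for all $F$, then $f=0$.*

*(ii) For distinct $\sigma_1,\dots,\sigma_m\in[0,T]$, the vectors $(w_F(\sigma_k))_k$ span $\mathbb C^m$ as $F$ ranges over any dense subset of an energy ball.*

*Proof.* Call two times *linked* if they share a label. Each time is linked to finitely many others. Call a nonconstant path *generic* if no jump time is joined to another jump time, or to $0$ or $T$, by at most two links. Almost every nonconstant path is generic.

For generic $y$, the discontinuities of $Jy$ away from the end labels are exactly the labels of the $\tau_l$. The jump is $\epsilon_le^{-\xi(\tau_l)}$ at $v(\tau_l)$ and $-\epsilon_le^{\xi(\tau_l)}$ at $u(\tau_l)$. Since $\xi>0$, the size of a jump tells which type it is.

Suppose that $\tilde y$ is generic and $J\tilde y=Jy$. The two labels of $\tau_l$ must come from a single jump time of $\tilde y$, since otherwise two of its jump times would be joined through $\tau_l$. That time has the same ordered labels as $\tau_l$, so it equals $\tau_l$. Hence $y-\tilde y$ is constant. The final values are $\pm1$, so a nonzero difference would be $\pm2$, which would force both paths to be constant. Thus $J$ is injective on generic paths, and their images differ from those of constant paths.

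Now let $Q(y)$ be integrable, with $\int Q\,d\nu_F=0$ for all $F$. The image of $Q\,d\nu_0$ under $J$ has zero Fourier transform on a separable Hilbert space, so it vanishes. An injective Borel map between standard Borel spaces is an isomorphism onto its Borel image [21]. It follows that $Q\,d\nu_0=0$ on nonconstant paths.

Let $y^\pm$ equal $\pm1$ before $\tau_1$, zero on $(\tau_1,\tau_2)$, and $1$ afterwards. Summing over the two possible values of $\bar y$ on the middle interval gives the density of $\nu_0$ at $y^\pm$:

$$
\mp\frac{\Omega^2}{4}\,e^{-\Gamma}\cos\Big(2\lambda^2\int_{\tau_2}^T\!d\tau\int_{\tau_1}^{\tau_2}\!d\tau'\,\Delta\Big).
$$

It is nonzero when $\tau_2-\tau_1<\pi/(4\lambda^2T)$. So $Q(y^\pm)=0$ for almost every such pair.

In case (i), this gives $f(\tau_1)+f(\tau_2)=0$ for nearby times, and hence $f=0$.

In case (ii), a relation $\sum c_kw_F(\sigma_k)=0$ extends to all $F$ by continuity and analyticity. Take $Q=\sum c_ky(\sigma_k)$. Compare a path $y^+$ whose middle interval contains no $\sigma_k$ with one whose middle interval contains exactly one. This shows that $c_k=0$ at interior points. The paths $y^\pm$ then show that the two endpoint coefficients have zero sum and zero difference. ∎

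**The signal from two pulses.** Call $\tau_0\in(0,T)$ *regular* if its labels are not end labels and no time carries the same two labels in the opposite order. The equations

$$
u(\tau)\equiv v(\tau_0),\qquad v(\tau)\equiv u(\tau_0) \tag{6}
$$

have Jacobian $\pm2\sinh[\xi(\tau)+\xi(\tau_0)]\neq0$ in the interior. Their solutions are therefore isolated, and all but countably many times are regular.

Fix a regular $\tau_0$. Let $\psi_1$ and $\psi_2$ be the local inverses of $v$ and $u$ at $\tau_0$, and define

$$
H_1=A_1e^{i\kappa\psi_1},\qquad H_2=A_2e^{-i\kappa\psi_2}. \tag{7}
$$

The smooth envelopes $A_1,A_2$ equal one at $v(\tau_0),u(\tau_0)$ respectively. They are supported in short disjoint arcs that avoid the end labels. If the arcs are short enough, the atom lies in both pulses only near $\tau_0$. Set $\chi(\tau)=A_1(v(\tau))A_2(u(\tau))$.

Each $\langle Jy,H_i\rangle$ is a finite sum, over encounters with the pulse, of integrals $\int y\,b\,e^{i\kappa\theta}d\tau$. Here $b$ is Lipschitz with compact support in $(0,T)$, and $\theta$ is $C^2$ with $\dot\theta\neq0$. Integration by parts gives

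$$
\kappa\int y\,b\,e^{i\kappa\theta}d\tau=i\sum_l\epsilon_l\frac{b(\tau_l)}{\dot\theta(\tau_l)}e^{i\kappa\theta(\tau_l)}+o(1). \tag{8}
$$

The remainder is bounded uniformly in $y$, and it tends to zero for each $y$ as $\kappa\to\infty$.

Multiply the expansions for $H_1$ and $H_2$ and integrate over paths. Terms with two different jump times vanish in the limit by the Riemann–Lebesgue lemma. A term with a single jump time requires the atom to be in both pulses at that time, and there the phases $e^{i\kappa\tau_l}$ and $e^{-i\kappa\tau_l}$ cancel. Dominated convergence yields

$$
\lim_{\kappa\to\infty}\kappa^2\!\int\langle Jy,H_1\rangle\langle Jy,H_2\rangle\,d\nu_F=-\int\sum_l\chi(\tau_l)\,d\nu_F . \tag{9}
$$

*Proof of Theorem 1.* By analyticity, $Z_\gamma=Z_{\tilde\gamma}$ for all profiles of finite energy. Take a regular time $\tau_0$ of $\gamma$ whose labels are not end labels of $\tilde\gamma$. The integral on the left of (9) is $-1/(4\lambda^2)$ times the mixed derivative of $Z_\gamma$ at $F$ in the directions $H_1,H_2$. By Lemma 1(i), the limit is nonzero for some $F$.

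Suppose no time on $\tilde\gamma$ carried the same unordered pair of labels. For short arcs, $\tilde\gamma$ would then never lie in both pulses. The same calculation would give a zero limit for every $F$, a contradiction.

Matches in the opposite order are countable, by the Jacobian argument used for (6). So for a dense set of $\tau_0$, some event on $\tilde\gamma$ has the same ordered labels. That event has the same $x$, and the same $t$ modulo $2\pi$. The difference $t(x)-\tilde t(x)$ is continuous and vanishes at $x=0$, so it vanishes identically. ∎

### C. Stability with finitely many coherent states

Fix $q>0$, $R>0$ and $0<\xi_-<\xi_+$. Set $r=q+2$, $T_*=\pi/\sinh\xi_-$ and $T_-=\pi/\sinh\xi_+$. Let $\mathcal K$ be the class of worldlines on $[0,T_*]$ with

$$
\xi_-\le\xi\le\xi_+,\qquad \|a\|_{C^q}\le R .
$$

Here $C^q$ is the Hölder norm, with a Lipschitz $(q-1)$th derivative when $q$ is an integer. The class is compact in $C^2$, and each member exits at some $T\in[T_-,T_*]$. Constants may depend on $\mathcal K$, $\Omega$, $\lambda$ and $E$.

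For $\gamma,\tilde\gamma\in\mathcal K$, write $\delta u=u-\tilde u$, and similarly for other quantities. With norms on $[0,\min(T,\tilde T)]$, define

$$
d^2=\|\delta u\|^2+\|\delta v\|^2,\qquad d_1^2=\|\delta\dot u\|^2+\|\delta\dot v\|^2 .
$$

**Lemma 2.** *Uniformly over $\mathcal K$ and over paths,*

$$
\|\delta u\|_\infty+\|\delta v\|_\infty+|\delta T|\le Cd^{4/5},\qquad d_1\le Cd^{1-1/r}, \tag{10}
$$

$$
\|\delta a\|_{L^2(0,\max(T,\tilde T))}\le Cd^{q/r}, \tag{11}
$$

$$
|\langle J_\gamma y-J_{\tilde\gamma}y,F\rangle|\le Cd\,\|F'\|,\qquad |\delta\Gamma|+|\delta\Theta|\le Cd . \tag{12}
$$

*Proof.* For $f$ bounded in $C^r$, Taylor approximation on intervals of length $h$ gives

$$
\|f\|_\infty\le C(h^{-1/2}\|f\|+h^2),\qquad \|f^{(k)}\|\le C(h^{-k}\|f\|+h^{r-k})\quad(k=1,2).
$$

Optimizing over $h$, and using $\dot x\ge\sinh\xi_-$ to bound $\delta T$, proves (10). Including the interval between the two exit times changes $d$ by $O(d^{6/5})$. Then (11) follows from $a=\ddot v\,\dot u$.

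Put $v_\theta=\tilde v+\theta\,\delta v$ for $0\le\theta\le1$. Then $F(v)-F(\tilde v)=\delta v\int_0^1F'(v_\theta)d\theta$, and $\dot v_\theta$ is bounded above and below. The same holds for $u$. Cauchy–Schwarz bounds the contribution of the common interval by $Cd\|F'\|$. Between the exit times, $|v-u-2\pi|\le C|\delta T|$. That interval therefore contributes at most

$$
C|\delta T|^{3/2}\|F'\|\le Cd^{6/5}\|F'\|. \tag{13}
$$

This proves the first part of (12). It implies $\sum_n n^{-2}|\langle J_\gamma y-J_{\tilde\gamma}y,e^{ins}\rangle|^2\le Cd^2$. Since $\|Jy\|\le C$, Cauchy–Schwarz gives $|\delta\Gamma|\le Cd$.

Finally, $\|\varsigma(\cdot+h)-\varsigma\|_{L^1}\le C|h|$. Changing the arguments in (4) one at a time bounds the part of $\delta\Theta$ from the common interval by $C\int(|\delta u|+|\delta v|)\,d\tau$. The same inequality bounds the remaining part by $C|\delta T|^2$. ∎

We now choose the coherent states. Let $\beta=\sqrt E/2$, and let $F_1,F_2,\dots$ be any sequence of real trigonometric polynomials dense in the ball $\|F'\|\le\beta$. Define

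$$
e_{2n-1}=\frac{\cos ns}{n\sqrt\pi},\qquad e_{2n}=\frac{\sin ns}{n\sqrt\pi},
$$

so that the derivatives $e_k'$ are orthonormal. The data are

$$
X_{i0}=Z_\gamma(F_i),\qquad X_{ik}=Z_\gamma(F_i+\beta e_k)-Z_\gamma(F_i)\quad(k\ge1).
$$

Each of these states populates finitely many modes and has energy at most $E$. For two worldlines, let $D_{M,K}^2=\sum_{i\le M}\sum_{0\le k\le K}|\delta X_{ik}|^2$.

**Proposition 2.** *There are $M$ and $C$ such that, for all $\gamma,\tilde\gamma\in\mathcal K$ and all $K\ge1$,*

$$
d\le C\,(D_{M,K}+d_1/K). \tag{14}
$$

*Proof.* Suppose not. Then there are pairs $\gamma_j,\tilde\gamma_j$ at distance $d_j$, and integers $K_j$, that violate (14) with $M=C=j$. Define $U_j=\delta u/d_j$ and $V_j=\delta v/d_j$ on the common interval. On that interval,

$$
\|U_j\|^2+\|V_j\|^2=1,\qquad \|\dot U_j\|+\|\dot V_j\|=o(K_j),\qquad D_{j,K_j}=o(d_j). \tag{15}
$$

Since $U_j(0)=V_j(0)=0$, the first two relations force $K_j\to\infty$.

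Extend $U_j,V_j$ by zero. Pass to a subsequence along which both worldlines converge in $C^2$ and $(U_j,V_j)$ converges weakly to some $(U,V)$. The limiting passages have equal $Z(F_i)$ for all $i$. By Theorem 1 they are the same passage $\gamma$, so $d_j\to0$. We will show that $U_j,V_j\to0$ in norm, contradicting (15).

*Step 1: $U$ and $V$ are locally Lipschitz.* By (12), the entire functions $(Z_{\gamma_j}-Z_{\tilde\gamma_j})/d_j$ are locally uniformly bounded, and hence locally equicontinuous. They tend to zero at every $F_i$, and therefore on the real ball. Vitali's theorem, applied on finite-dimensional subspaces, shows that they and their directional derivatives tend to zero at every $F$.

For $H\in C^1$, weak convergence and (13) give, boundedly in $y$,

$$
\frac{\langle J_{\gamma_j}y-J_{\tilde\gamma_j}y,H\rangle}{d_j}\to\Lambda(H):=\int_0^Ty\,[H'(v)V-H'(u)U]\,d\tau .
$$

Also, $|\rho_{\gamma_j,F}-\rho_{\tilde\gamma_j,F}|\le C_Fd_j$ by (12). Differentiating (5) once and twice, and passing to the limit, we obtain

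$$
\Big|\int\Lambda(H)\,d\nu_F\Big|\le C_F\int|\langle Jy,H\rangle|\,d|\mu|, \tag{16}
$$

$$
\Big|\int\big[\Lambda(H_1)\langle Jy,H_2\rangle+\langle Jy,H_1\rangle\Lambda(H_2)\big]d\nu_F\Big|
\le C_F\int|\langle Jy,H_1\rangle\langle Jy,H_2\rangle|\,d|\mu| . \tag{17}
$$

Inequality (16) implies

$$
|\langle v_*(w_FV)-u_*(w_FU),H'\rangle|\le C_F\|H\|_{L^1}.
$$

Hence $v_*(w_FV)-u_*(w_FU)$ is Lipschitz.

Near a point $s_0$ that is not an end label, the times with label $s$ are distinct $C^2$ functions $\sigma_k(s)$. Lemma 1(ii) supplies linear combinations $w^{(l)}$ of the $w_{F_i}$ with $w^{(l)}(\sigma_k(s_0))=\delta_{lk}$. The matrix $w^{(l)}(\sigma_k(s))$ has a Lipschitz inverse near $s_0$. So $V$ is locally Lipschitz wherever $v$ is not an end label, and likewise for $U$ and $u$.

*Step 2: $U=V=0$.* Insert the pulses (7) in (17) and multiply by $\kappa$. By (8), the right side is $O(1/\kappa)$. Step 1 allows us to apply (8) to $\Lambda(H_i)$ as well. Near $\tau_0$, the leading amplitudes of $\Lambda(H_1)$ and $\Lambda(H_2)$ are those of $\kappa\langle Jy,H_1\rangle$ and $\kappa\langle Jy,H_2\rangle$, multiplied by $i\dot uV$ and $-i\dot vU$ respectively. The calculation behind (9) then gives

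$$
\int\sum_l\big[\chi\,(\dot uV-\dot vU)\big](\tau_l)\,d\nu_F=0\qquad\text{for all }F.
$$

By Lemma 1(i), $\dot uV=\dot vU$ near every regular time, and so almost everywhere.

The normalization $\dot u\dot v=1$ of both worldlines implies $\dot v_j\dot U_j+\dot{\tilde u}_j\dot V_j=0$. Thus, on the common interval,

$$
\dot v_jU_j+\dot{\tilde u}_jV_j=\int_0^\tau(\ddot v_jU_j+\ddot{\tilde u}_jV_j)\,d\tau'.
$$

The right side converges boundedly to $\int_0^\tau a(\dot vU-\dot uV)\,d\tau'=0$. Therefore

$$
\|\dot vU_j+\dot uV_j\|\to0. \tag{18}
$$

Together with $\dot uV=\dot vU$, this gives $U=V=0$.

*Step 3: weighted sums over encounters tend to zero in norm.* Fix $i$, let $w=w_{F_i}$ be the function belonging to $\gamma$, and define

$$
g_j=(v_j)_*(wV_j)-(u_j)_*(wU_j),\qquad 
\ell_j(H)=\langle J_{\gamma_j}w-J_{\tilde\gamma_j}w,H\rangle/d_j .
$$

We first claim that

$$
|\ell_j(H)-\langle g_j,H'\rangle|\le Cd_j^{1/5}\|H'\|. \tag{19}
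$$

For smooth $H$, put $I(\theta)=\int w\,\delta v\,H'(v_\theta)\,d\tau$ over the common interval. Before division by $d_j$, the $v$-part of the error is at most $\int_0^1|I'(\theta)|d\theta$. Integrating by parts in $\tau$,

$$
I'(\theta)=\Big[\frac{w\,(\delta v)^2}{\dot v_\theta}H'(v_\theta)\Big]_{\rm end}-\int\frac{d}{d\tau}\Big(\frac{w\,(\delta v)^2}{\dot v_\theta}\Big)H'(v_\theta)\,d\tau .
$$

After integration over $\theta$, Cauchy–Schwarz bounds the first term by $C\|\delta v\|_\infty^{3/2}\|H'\|$ and the second by $C\|\delta v\|_\infty(\|\delta v\|+\|\delta\dot v\|)\|H'\|$. Both are $O(d_j^{6/5})\|H'\|$ by (10). The same argument for $u$, together with (13), proves (19).

Next set $p_k=\langle J_{\gamma_j}y,e_k\rangle$, and define $\tilde p_k$ likewise. Bessel's inequality and (12) give

$$
\sum_{k>m}(p_k^2+\tilde p_k^2)\le C/m^2,\qquad \sum_k(p_k-\tilde p_k)^2\le Cd_j^2 .
$$

With $\alpha=2\lambda\beta$, $\rho=\rho_{\gamma_j,F_i}$ and $\tilde\rho=\rho_{\tilde\gamma_j,F_i}$, we have

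$$
\delta X_{ik}=\int\big[(\rho-\tilde\rho)(e^{-i\alpha\tilde p_k}-1)+\rho\,(e^{-i\alpha p_k}-e^{-i\alpha\tilde p_k})\big]d\mu .
$$

In $\ell^2(k>m)$, the first term is $O(d_j/m)$. So is the error made by replacing the difference of exponentials with $-i\alpha(p_k-\tilde p_k)$. Replacing $\rho$ with $\rho_{\gamma,F_i}$ then costs $o(d_j)$. Hence, in that norm,

$$
\delta X_{ik}/d_j=-i\alpha\,\ell_j(e_k)+O(1/m)+o(1).
$$

Combining this with (15) and (19) gives

$$
\limsup_j\sum_{m<k\le K_j}|\langle g_j,e_k'\rangle|^2\le C/m^2 .
$$

Each fixed Fourier coefficient of $g_j$, including its mean, tends to zero by Step 2. For the coefficients with $k>K_j$, one integration by parts and Bessel's inequality bound the sum of squares by

$$
C\,\frac{1+\|\dot U_j\|^2+\|\dot V_j\|^2}{K_j^2}+C\,\frac{\|U_j\|_\infty^2+\|V_j\|_\infty^2}{K_j}.
$$

This tends to zero by (15) and the inequality $\|f\|_\infty^2\le2\|f\|\|\dot f\|$, valid when $f(0)=0$. Letting $m\to\infty$ gives $\|g_j\|\to0$. The same then holds for any finite linear combination $w$ of the $w_{F_i}$.

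*Step 4: separating the encounters.* Fix $s_0$, and let $\sigma_1,\dots,\sigma_m$ be the distinct times with that label. On a short arc $\mathcal I$ around $s_0$, and for large $j$, the function $(v_j)_*V_j-(u_j)_*U_j$ is a sum of pieces. One piece comes from a neighbourhood of each interior $\sigma_k$, and two come from a neighbourhood of each $\sigma_k\in\{0,T\}$.

Let $S_j$ be the sum of the $L^2(\mathcal I)$ norms of all pieces, and let $b_{jk}$ be the sum of the pieces from $\sigma_k$. Apply Step 3 to a combination $w$ with $w(\sigma_l)=\delta_{kl}$. Since $w$ is Lipschitz,

$$
\|b_{jk}\|_{L^2(\mathcal I)}\le C|\mathcal I|\,S_j+o(1), \tag{20}
$$

with $C$ independent of $\mathcal I$.

If $s_0$ is not an end label, then $S_j=\sum_k\|b_{jk}\|$, so $S_j\to0$ for a short enough arc. Consequently the norms of $U_j$ and $V_j$ can concentrate only at the finitely many times that carry an end label.

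Now let $s_0$ be an end label, and let $\sigma_k\in\{0,T\}$. Write $n_j$ for the norm of $V_j$ near $\sigma_k$. By this concentration and (18), the two pieces have norms $e^{-\xi/2}n_j+o(1)$ and $e^{-3\xi/2}n_j+o(1)$, where $\xi=\xi(\sigma_k)\ge\xi_-$. The Doppler shift thus prevents them from cancelling, and

$$
\sum_k\|b_{jk}\|\ge\tanh(\xi_-/2)\,S_j-o(1).
$$

Again (20) gives $S_j\to0$ on a short arc. Finitely many arcs cover the circle, so $\|U_j\|+\|V_j\|\to0$. ∎

### D. An accelerometer with the optimal rate

Consider $N$ atoms that follow the same unknown worldline, each through a freshly prepared cavity. We allow a known readout error $0\le\eta<1/2$, modelled by $\hat\varrho\mapsto(1-2\eta)\hat\varrho+\eta\mathbb 1$ on the exiting atom. For an energy measurement this flips the result with probability $\eta$. Constants may now depend on $\eta$.

We consider two classes of protocols. In both, each setting may depend on earlier outcomes.

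- A *basic protocol* uses ground-state atoms, coherent states of energy at most $E$, and energy measurements.
- A *general protocol* uses, in each run, any joint atom–field state of mean field energy at most $E$, followed by any finite-outcome measurement of that atom.

The risk of an estimate $a_{\rm est}$ is

$$
\mathcal R=\sup_{\gamma\in\mathcal K}\ \mathbb E\int_0^{T}|a_{\rm est}-a|^2\,d\tau .
$$

**Theorem 2.** *There are constants $C,c>0$ such that the following hold for all large $N$.*

*(a) A nonadaptive basic protocol achieves $\mathcal R\le CN^{-q/(q+3)}$.*

*(b) Every basic protocol has $\mathcal R\ge cN^{-q/(q+3)}$. If $\eta>0$, so does every general protocol.*

*Proof of (a).* Let $K=\lceil N^{1/(2q+6)}\rceil$. For each $i\le\log N$, use the $K+1$ states $F_i$ and $F_i+\beta e_k$, $1\le k\le K$. Send $\lfloor N/(2i^2(K+1))\rfloor$ atoms through each. This uses fewer than $N$ atoms.

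The observed frequencies give unbiased estimates of $X_{ik}$ with variance at most $Ci^2K/N$. In the squared norm $\sum_{i,k}i^{-4}|X_{ik}|^2$, the expected error is therefore at most $CK^2/N$.

Choose the worldline in $\mathcal K$ whose data are nearest to the observations in this norm. Its data differ from the true data by at most twice the noise. Once $\log N\ge M$, this gives $\mathbb E D_{M,K}^2\le CK^2/N$.

Equations (10) and (14), with Young's inequality, imply $d\le C(D_{M,K}+K^{-r})$. Thus

$$
\mathbb E\,d^2\le C\,(K^2/N+K^{-2r})\le CN^{-r/(r+1)} .
$$

Equation (11) and Jensen's inequality finish the proof. ∎

*Proof of (b).* We first show that the final atomic state is Lipschitz in $d$ for every allowed input. By convexity it suffices to treat pure inputs. The matrix elements of the atomic state at proper time $T_*$ have expansions like (5), with the coherent-state expectation replaced by $\langle\psi'|\hat W|\psi\rangle$. Here $\psi,\psi'$ are the field components of the input, and

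$$
\hat W=e^{-i[\hat a(f)+\hat a(f)^\dagger]},\qquad \hat a(f)=\sum_nf_n\hat a_n,\qquad f_n=\frac{2i\lambda\langle Jy,e^{-ins}\rangle}{\sqrt{4\pi n}} .
$$

Differentiating the normally ordered form of $\hat W$ in a direction $\delta f$ bounds the derivative of this matrix element by

$$
\sum_n|f_n\,\delta f_n|+\|\hat a(\delta f)\psi\|+\|\hat a(\delta f)\psi'\| .
$$

Along the segment joining the vectors $f$ of two worldlines, we have $\sum n|f_n|^2\le C$. By (12), $\sum|\delta f_n|^2/n\le Cd^2$. Cauchy–Schwarz therefore bounds the derivative by $C(1+\sqrt E)\,d$. Together with $|\delta\Theta|\le Cd$, this proves the Lipschitz property.

Next we construct a family of worldlines that are hard to distinguish. Choose $\xi_0\in(\xi_-,\xi_+)$ so that the inertial passage of rapidity $\xi_0$ has $u(T)\not\equiv0$. Take $K$ as in (a), $h=T_-/K$, and a small nonzero smooth function $b$ supported in $(0,1)$. For $\vartheta\in[-1,1]^K$, set

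$$
\xi=\xi_0+\dot B,\qquad B(\tau)=h^{q+2}\sum_{k=1}^K\vartheta_k\,b(\tau/h-k+1).
$$

These worldlines belong to $\mathcal K$. An infinitesimal change of $B$ changes $v$ by $e^\xi\delta B-\int_0^\tau ae^\xi\delta B\,d\tau'$, and similarly for $u$. Since $B=0$ after $T_-$, it follows that

$$
d+|\delta T|\le C\|\delta B\|\le Ch^{q+5/2}|\delta\vartheta| .
$$

The state at the exit differs from that at $T_*$ by a free rotation through $\Omega(T_*-T)$. So it too is Lipschitz in $\vartheta$, with constant $Ch^{q+5/2}$.

Suppose $\eta>0$. An outcome with effect $\hat\Pi$ has probability $p\ge\eta\,{\rm tr}\,\hat\Pi$, and $|\nabla_\vartheta p|\le Ch^{q+5/2}\,{\rm tr}\,\hat\Pi$ almost everywhere. Conditional Fisher informations add over adaptive runs. The Fisher matrix $\mathcal F$ of the whole experiment therefore satisfies

$$
{\rm tr}\,\mathcal F\le CNh^{2q+5}. \tag{21}
$$

For a basic protocol with $\eta=0$, the same bound follows once $P$ is bounded away from $0$ and $1$. Our family converges to the inertial passage, $P$ is continuous, and the energy ball is compact in $L^2$. It thus suffices to show that $0<P<1$ on the inertial passage for each coherent state.

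Let $\Psi$ be the initial state. The Heisenberg equations give

$$
\hat a_n(T)=\hat a_n-\frac{\lambda}{\sqrt{4\pi n}}\int_0^T(e^{inv}-e^{inu})\,\hat\sigma_x(\tau)\,d\tau,
$$

and they show that $\hat\sigma_x(\tau)$ is Lipschitz with constant $\Omega$. Both statements survive removal of the mode cutoff.

If $P$ were $0$ or $1$, the matrix elements of $\hat a_n(T)$ and of $\hat a_n$ between $\hat\sigma_x(T)\Psi$ and $\Psi$ would vanish. The Lipschitz function $G(\tau)=\langle\Psi|\hat\sigma_x(T)\hat\sigma_x(\tau)|\Psi\rangle$, which has $G(T)=1$, would then satisfy

$$
\int_0^T(e^{inv}-e^{inu})\,G\,d\tau=0\qquad(n\ge1).
$$

Integrating by parts and letting $n\to\infty$ gives $e^{inu(T)}\to G(0)$. This is impossible because $u(T)\not\equiv0$. So (21) holds in this case too.

Finally, give the $\vartheta_k$ independent priors with density $\cos^2(\pi\vartheta_k/2)$, whose Fisher information is $\pi^2$. For an absolutely continuous likelihood, the van Trees inequality [22] states that every estimator of $\vartheta_k$ has Bayes squared error at least $(\mathbb E\mathcal F_{kk}+\pi^2)^{-1}$. By convexity and (21),

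$$
\mathbb E|\vartheta_{\rm est}-\vartheta|^2\ge\frac{K}{CNh^{2q+5}/K+\pi^2}\ge cK .
$$

The $K$ bumps in $a=\ddot B$ are orthogonal, and each has squared norm proportional to $h^{2q+1}$. Projecting $a_{\rm est}$ onto them gives $\mathcal R\ge cKh^{2q+1}$, which is of order $N^{-q/(q+3)}$. ∎

The harmonic perturbations of the acceleration studied in [4] need only a fixed number of settings.

**Corollary.** *Let $a=a_0[1+\varepsilon\sin\varpi\tau]$, with a fixed positive entry rapidity. Let $(a_0,\varepsilon,\varpi)$ range over a compact box in $(0,\infty)^3$ whose worldlines lie in $\mathcal K$. Then one finite set of coherent states estimates all three parameters with mean squared error $O(1/N)$, uniformly over the box.*

*Proof.* The map from the parameters to $(u,v)$ in $L^2(0,T_-)$ is smooth and injective. Its differential is injective because $1$, $\sin\varpi\tau$ and $\tau\cos\varpi\tau$ are linearly independent. By compactness, $d$ is comparable to the distance between parameters, and $d_1\le Cd$. For a fixed large $K$, (14) then gives $d\le CD_{M,K}$. Divide the atoms equally among these settings and use least squares as in (a). ∎

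For this set of states, no frequency in the box is a blind spot.

## IV. Conclusions

We have shown that the exact excitation probability of an atom with a fixed gap determines its whole worldline through a cavity. This proves, for multimode coherent states, the reconstruction suggested in [4]. Leading-order probabilities do not suffice in general. Ground-state atoms and coherent light recover the proper acceleration at the optimal rate $N^{-q/(q+3)}$, with no control of the atom in flight and no measurement of the field.

The results concern an ideal cavity in $1+1$ dimensions and a prescribed, repeatable, forward-moving worldline with a known entry event. Uniqueness allows the atom to start from rest, whereas the rate requires a positive minimum speed and a known gap and coupling. The protocol in Theorem 2 is explicit, but its constant comes from a compactness argument, so we make no claim about the number of atoms a particular experiment would need. The lower bound does not cover entanglement between different runs or detection of the cavity light.
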